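\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\PA}{\mathcal{P}_A}
\newcommand{\PB}{\mathcal{P}_B}
\newcommand{\Ui}{U_{\mathrm{inv}}}
\newcommand{\Us}{U_{\mathrm{sol}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
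\newcommand{\Dr}{\mathbb{D}_\rho}
\newcommand{\SEL}{\mathrm{SELECT}}

\title{Quantum algorithm for many systems of linear equations\\ with additive dependence on precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Childs, Kothari, and Somma showed that the state proportional to the solution of a sparse linear system $A\vec x=\vec b$ can be prepared at a cost polylogarithmic in the inverse error $1/\epsilon$. For one $d$-sparse system with condition number $\kappa$, the query complexity is now known to be $\Theta(\kappa\sqrt d\log(1/\epsilon))$. An algorithm that calls such a solver $m$ times therefore makes $O(m\kappa\sqrt d\log(m/\epsilon))$ queries. We improve this to $O(\kappa\sqrt d\,(m+\log(1/\epsilon)))$ and show that the new bound is optimal. Thus $\log(1/\epsilon)$ systems can be solved for the price of one, and the amortized cost of a solution does not depend on the precision. The calls can be coherent and adaptive, and the norm of the solution need not be known. When this norm is known to within a constant factor, $m$ solution states can be prepared with an optimal number of queries to $A$ and to $\vec b$ simultaneously. Our approach represents an ideal solver by an analytic transducer and converts many calls into a circuit at once.
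\end{abstract}

\section{Introduction}

Harrow, Hassidim, and Lloyd \cite{HHL09} introduced the Quantum Linear Systems Problem (QLSP), which asks for a state $\ket x$ proportional to $A^{-1}\vec b$. Their algorithm has cost polynomial in $1/\epsilon$, where $\epsilon$ is the error. Building on work of Ambainis \cite{Amb12}, Childs, Kothari, and Somma \cite{CKS17} obtained query complexity $O(d\kappa\,\mathrm{poly}(\log(d\kappa/\epsilon)))$ for a $d$-sparse matrix of condition number $\kappa$. After a series of further improvements \cite{SSO19,Low19,LT20,CAS22}, Bravo-Prieto, Harrow, and Kothari \cite{BHK26} and Berry, Rawat, Simon, and Low \cite{BRSL26} determined the complexity to be $\Theta(\kappa\sqrt d\log(1/\epsilon))$. The lower bound was also proved by Patel \cite{Pat26}.

One solution state is rarely enough. Reading information out of $\ket x$ takes many preparations, and many applications involve several right-hand sides or several matrices. Indeed, a main motivation in \cite{CKS17} for high precision was to run the solver many times inside a larger algorithm. If there are $m$ calls, the usual approach gives each call error $\epsilon/m$. Even with an optimal solver, this costs $\Theta(m\kappa\sqrt d\log(m/\epsilon))$ queries.

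In this work we show that the logarithm only has to be paid once. Any circuit that makes $m$ calls to an ideal, error-free solver can be implemented to error $\epsilon$ with
\[
O\bigl(\kappa\sqrt d\,(m+\log(1/\epsilon))\bigr)
\]
queries, and no algorithm does better in general. At constant error, this removes the logarithmic overhead of using the solver as a subroutine. At error $2^{-m}$, it reduces the dependence on $m$ from quadratic to linear. It also shows that the QLSP has no direct sum property: the lower bound for one system cannot be multiplied by the number of systems.

\subsection{Problem statement}

We use the oracles of \cite{CKS17}. The matrix $A$ is $N\times N$ and Hermitian, with $\norm A\le1$ and $\norm{A^{-1}}\le\kappa$. Hermiticity is without loss of generality \cite{HHL09}. Each column $j$ has a list $\nu(j,1),\ldots,\nu(j,d)$ of distinct row indices that includes all its nonzero entries. The oracle $\PA$ provides the unitaries
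\[
O_\nu\colon\ket{j,\ell}\mapsto\ket{j,\nu(j,\ell)}
\qquad\text{and}\qquad
\ket{j,k,z}\mapsto\ket{j,k,z\oplus A_{jk}},
\]
and the oracle $\PB$ maps $\ket0$ to $\ket b$. Controlled and inverse queries are allowed. We write $\ket x:=A^{-1}\ket b/\norm{A^{-1}\ket b}$. Throughout, $s$ is a known number with
\[
1\le s\le\norm{A^{-1}\ket b}\le\kappa .
\]
The choice $s=1$ is always valid.

We also allow a family of systems $(A_i,b_i)$ with common parameters $d,\kappa,s$. The oracles then take $i$ as a further input, which may be in superposition. Access of this kind is necessary for any savings across different matrices, since separately charged oracles would each be subject to the single-system lower bound. It is automatic for $\PA$ when all the systems share a matrix.

\begin{problem}[Batch QLSP]\label{prob:batch}
Given oracles for $m$ systems, not necessarily distinct, output a flag that indicates success with probability at least $1/2$. Conditioned on success, output a state within trace distance $\epsilon$ of $\ket{x_1}\otimes\cdots\otimes\ket{x_m}$.
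\end{problem}

To describe more general uses of a solver, we define two ideal gates on $\C^2\otimes\C^N$:
\begin{align}
\Us&:=I-\bigl(\ket{0}\ket0-\ket1\ket x\bigr)\bigl(\bra0\bra0-\bra1\bra x\bigr),\\
\Ui&:=\begin{pmatrix}B&\sqrt{I-B^2}\\ \sqrt{I-B^2}&-B\end{pmatrix},
\qquad B:=\frac{A^{-1}}{2\kappa}.
\end{align}
The \emph{solution gate} $\Us$ exchanges $\ket0\ket0$ and $\ket1\ket x$. It prepares $\ket x$ with the correct phase and no garbage, and two calls give a reflection about $\ket x$. The \emph{inversion gate} $\Ui$ is an exact block encoding of $A^{-1}/2\kappa$. Both gates are their own inverses. For a family of systems, they are controlled by the index $i$.

A \emph{program with $m$ calls} is a unitary $U=V_mU_m\cdots V_1U_1V_0$, where each $U_j$ is $\Us$ or $\Ui$ (possibly controlled) and the $V_j$ are arbitrary circuits on a larger space. Intermediate measurements can be deferred, so programs include adaptive algorithms. A circuit \emph{implements $U$ with error $\epsilon$} if it maps every state $\ket0\ket\psi$ to within distance $\epsilon$ of $\ket0U\ket\psi$. We assume $\epsilon\le1/2$.

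We call an algorithm \emph{gate-efficient} if it uses polynomially many two-qubit gates per query to $\PA$. The polynomial is in $\log(mN\kappa/\epsilon)$ and in the bit lengths of the index $i$ and of a matrix entry.

\subsection{Results}

The best previous bounds concern a single solution. They extend results for block-encoded matrices \cite{CAS22,LS24,GJL26,Low26} to sparse access.

\begin{theorem}[One system \cite{BHK26,BRSL26}]\label{thm:known}
For $m=1$, Problem~\ref{prob:batch} can be solved with $O(\kappa\sqrt d\log(1/\epsilon))$ queries to $\PA$, and $\Omega(\kappa\sqrt d\log(1/\epsilon))$ queries are necessary for sufficiently large $\kappa$, $d$, and $1/\epsilon$. If $\norm{A^{-1}\ket b}=\Theta(s)$, the upper bound can be achieved with $O(\kappa/s)$ queries to $\PB$.
\end{theorem}

Our main result extends the upper bound on $\PA$ to any number of calls.

\begin{theorem}[Additive dependence on precision]\label{thm:main}
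A program with $m$ calls can be implemented with error $\epsilon$ using
\[
O\bigl(\kappa\sqrt d\,(m+\log(1/\epsilon))\bigr)\text{ queries to }\PA
\quad\text{and}\quad
O\bigl(\tfrac\kappa s\,(m+\log(1/\epsilon))\bigr)\text{ queries to }\PB .
\]
The implementation is gate-efficient, apart from $O(\log(m/\epsilon))$ controlled uses of each $V_j$ and its inverse. If each $V_j$ makes $O(1)$ queries to some further oracle, then that oracle is queried $O(m)$ times in total.
\end{theorem}

In particular, the Batch QLSP can be solved at this cost with no failure flag and no estimate of the solution norm. Given such an estimate, we can remove $\epsilon$ from the number of queries to $\PB$.

\begin{theorem}[Optimal queries to both oracles]\label{thm:batch}
Suppose $s\le\norm{A_i^{-1}\ket{b_i}}\le2s$ for all $i$. Then the Batch QLSP can be solved by a gate-efficient algorithm that makes $O(\kappa\sqrt d\,(m+\log(1/\epsilon)))$ queries to $\PA$ and $O(m\kappa/s)$ queries to $\PB$.
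\end{theorem}

The case $m=1$ recovers the upper bounds of Theorem~\ref{thm:known}. Neither query count can be improved for any $m$.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $\kappa$, $d$, and $1/\epsilon$ exceed an absolute constant, and let $N$ be sufficiently large. Even when the $m$ systems are identical, any algorithm for the Batch QLSP makes
\begin{enumerate}
\item[(a)] $\Omega(\kappa\sqrt d\,(m+\log(1/\epsilon)))$ queries to $\PA$ in the worst case, and
\item[(b)] $\Omega(m\kappa/s)$ queries to $\PB$ on some instance with $s\le\norm{A^{-1}\ket b}\le2s$, for any given $s\in[1,\kappa]$.
\end{enumerate}
\end{theorem}

The task originally considered in \cite{HHL09} is to estimate an expectation value in the state $\ket x$. Combining amplitude estimation with a single-system solver incurs a factor $\log(1/\delta)$ beyond the following bound.

\begin{corollary}[Expectation values]\label{cor:exp}
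Let $\Lambda$ be a Hermitian operator with $\norm\Lambda\le1$, given by a block encoding. For $\kappa\ge8$, $d\ge3$, and $\delta\le1/6$, the number of queries to $\PA$ needed to estimate $\bra x\Lambda\ket x$ to within $\delta$ with probability $2/3$ is $\Theta(\kappa\sqrt d/\delta)$.
\end{corollary}

\subsection{High-level overview}

Suppose a classical procedure never errs, and its running time has mean $K$ and an exponential tail. To run it once with failure probability $\epsilon$, we must allow time $O(K\log(1/\epsilon))$. To run it $m$ times, we only need time $O(K(m+\log(1/\epsilon)))$, since the runs can share one time budget. We aim for the same behavior from a quantum solver. There are two obstacles. The solver must be essentially exact, including the normalization and phase of $\ket x$, and its running time must not remain entangled with the output.

We address both with transducers \cite{BJY24}, in a form we call networks. A network has a transfer function $F(z)$, in which the power of $z$ records elapsed time, and its intended action is $F(1)$. The analog of an exponential tail with mean $K$ is that $F$ is analytic and bounded within distance about $1/K$ of $z=1$. A product of $m$ such functions is bounded by $e^{O(m)}$ on the same disc. A suitable clock state then extracts the value at $z=1$ in time $O(K(m+\log(1/\epsilon)))$ and leaves no record of the running time (Section~\ref{sec:networks}).

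The main task is to build networks for $\Ui$ and $\Us$ with $K=O(\kappa\sqrt d)$. In Section~\ref{sec:functions} we obtain inverses and spectral reflections by attaching a chain of $\ell$ sites to a sparse matrix. The error decreases exponentially with $\ell$, while $K$ does not depend on $\ell$. In Section~\ref{sec:gates} we move a known state to $\ket x$ by $O(\log\kappa)$ reflections whose costs form a geometric series. In Section~\ref{sec:b} we separate the queries to $\PB$ from the high-precision part of the computation, and in Section~\ref{sec:lower} we prove the lower bounds.

Several ingredients come from earlier work. Composition without logarithmic factors is due to Belovs, Jeffery, and Yolcu \cite{BJY24}, as is the scheduling of different oracles at different rates. Their general conversion to circuits costs $O(1/\epsilon^2)$. Chen, Gao, Wang, and Zhou \cite{CGWZ26} achieved logarithmic dependence on precision for a Hamiltonian simulation transducer. The closest work in technique is that of Low \cite{Low26}, who develops a general theory of analytic transfer functions, with composition rules, clock states, and modules for functions such as the sign and the reciprocal. Section~\ref{sec:networks} is a self-contained special case of that approach, and we claim no priority for it or for the existence of such modules. Our reflection chain is a version of the purifier of \cite{BJY24,BJ25}. The entrywise Cayley transform that gives the factor $\sqrt d$ is from \cite{BRSL26,Low26}, and the kernels that encode the solution adapt those of \cite{SSO19,LT20,Dal24}. Amortized error reduction for Boolean subroutines goes back to \cite{BNRW07}. To our knowledge, the bounds for many solutions in Theorems~\ref{thm:main}--\ref{thm:lower} are new, as is the network for $\Us$ that needs no norm estimate.

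We write the proofs for one system. No input-independent operation below depends on the index $i$, so for a family of systems this register is simply passed to the oracles, and all norm bounds hold block by block.

\section{Implementing a sequence of networks}\label{sec:networks}

In Section~\ref{sec:framework} we define networks and show how to turn one into a circuit. In Section~\ref{sec:programs} we apply this to a whole program. An operator is \emph{known} if it does not depend on the input.

\subsection{Framework}\label{sec:framework}

A \emph{network} consists of finite-dimensional spaces $\cH$ (public) and $\cL=\bigoplus_i\cL_i$ (private), a known unitary $G$ on $\cH\oplus\cL$ called the \emph{junction}, and a \emph{loop} $z^{\tau_i}O_i$ on each $\cL_i$. Here $O_i$ is unitary and the \emph{delay} $\tau_i$ is a positive integer. Let $X(z):=\bigoplus_iz^{\tau_i}O_i$. For $|z|<1$ we have $\norm{X(z)}<1$, so for each $\psi\in\cH$ the equations
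\begin{equation}\label{eq:network}
\psi'\oplus\beta'=G(\psi\oplus\beta),\qquad\beta=X(z)\beta'
\end{equation}
have a unique solution. The \emph{transfer function} is defined by $F(z)\psi:=\psi'$. It is rational in $z$. Since $\norm\beta\le\norm{\beta'}$, it satisfies $\norm{F(z)}\le1$ for $|z|<1$, and hence has no poles on the unit circle.

Networks are closed under direct sums, tensoring with the identity, and multiplication by known unitaries. We may also use $zF'(z)$ as a loop, where $F'$ is the transfer function of another network with junction $G'$. To do so, put the loop $zI$ on the public space of $F'$, keep the loops of $F'$, and use the junction that applies $G'$ and then $G$. Finally, a product of loops is a transfer function, obtained from a junction that passes the output of each loop to the next.

We use two kinds of loops to access the input. A loop of \emph{type A} has delay $1$. Its unitary is either known or one of $O(1)$ fixed unitaries that cost $O(1)$ queries to $\PA$. A loop of \emph{type B} has delay
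\[
\tau_B:=\lceil s\sqrt d\,\rceil ,
\]
and its unitary is one of $O(1)$ fixed unitaries that cost $O(1)$ queries to $\PB$. In both cases we allow tensoring with the identity. Thus all the loops of one type can be applied together, in direct sum, with $O(1)$ queries.

Fix a small absolute constant $c>0$ and a parameter $\eta\in(0,\rho]$, where
\[
\rho:=\frac c{\kappa\sqrt d},\qquad\Dr:=\{z:|z-1|\le\rho\},\qquad\zeta:=|z-1|+\eta .
\]

\begin{definition}
A rational operator-valued function $F$ \emph{tracks $U$ with slope $K$} if it has no pole in $\Dr$ and $\norm{F(z)-U}\le K\zeta$ for all $z\in\Dr$.
\end{definition}

For example, a loop $z^\tau O$ tracks $O$ with slope $2\tau$ if $\tau\rho\le1$. Our networks will depend on $\eta$, but their slopes will not.

\begin{lemma}\label{lem:product}
Let $F_j$ track a unitary $U_j$ with slope $K_j\ge1$, let $K:=\sum_jK_j$, and let $V_0,\ldots,V_n$ be unitaries. Then $\Phi(z):=V_n(zF_n(z))\cdots V_1(zF_1(z))V_0$ satisfies
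\[
\norm{\Phi(z)-V_nU_n\cdots V_1U_1V_0}\le e^{3K\zeta}-1\qquad\text{on }\Dr .
\]
In particular, if $K\rho\le1/6$, then $\Phi$ tracks the product with slope $6K$.
\end{lemma}

\begin{proof}
We have $\norm{zF_j(z)-U_j}\le2K_j\zeta+|z-1|\le3K_j\zeta$. Expanding the product bounds the error by $\prod_j(1+3K_j\zeta)-1$. For the last claim, use $\zeta\le2\rho$ and $e^a-1\le2a$ for $a\in[0,1]$.
\end{proof}

The next lemma converts a network into a circuit. The size $M$ of the transfer function enters only through $\log(M/\delta)$, which is the source of the additive bound.

\begin{lemma}[Clock Lemma]\label{lem:clock}
Suppose a network has transfer function $z^\Delta\Phi(z)$, where $\Phi$ is rational, $\norm{\Phi}\le1$ on the unit disc, and $\norm\Phi\le M$ on $\Dr$ for some $M\ge1$. Suppose $\norm{\Phi(1)-U}\le\delta\le1/2$ for a unitary $U$. Let
\[
r:=\lceil8/\rho\rceil,\qquad L:=\lceil\log_2(M/\delta)\rceil,\qquad D:=rL,\qquad T:=\Delta+2D .
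\]
Then $U$ can be implemented with error $O(\sqrt\delta)$ by a circuit that applies the junction $3T$ times and applies the direct sum of the loop unitaries with delay $\tau$ at most $3\lceil T/\tau\rceil$ times, counting inverses.
\end{lemma}

\begin{proof}
Write $\Phi(z)=\sum_k\Phi_kz^k$ and $\Sigma_j:=\sum_{k\le j}\Phi_k$. Let $\xi:=\xi_0+\xi_1+\cdots+\xi_L$ be a sum of independent random variables, with $\xi_0$ uniform on $\{0,\ldots,D-1\}$ and the others uniform on $\{0,\ldots,r-1\}$. Then $0\le\xi<2D$ and $p_j:=\Pr[\xi=j]\le1/D$. We show that $\tilde U:=\sum_jp_j\Sigma_j$ is close to $\Phi(1)$, and then implement $\tilde U$.

The function
\[
R(z):=\frac{\Phi(1)-\Phi(z)}{1-z}=\sum_{j\ge0}(\Phi(1)-\Sigma_j)z^j
\]
is analytic near the union $\Omega$ of the closed unit disc and $\Dr$. By Cauchy's formula,
\[
\Phi(1)-\tilde U=\frac1{2\pi i}\oint_{\partial\Omega}R(z)\,\mathbb E[z^{-\xi}]\,\frac{\mathrm dz}z .
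\]
On $\partial\Omega$ we have $1\le|z|\le2$ and $|z-1|\ge\rho$. Hence $\norm{R(z)}\le2M/|z-1|$ and $|\mathbb E[z^{-\xi_0}]|\le1$, while for $1\le k\le L$,
\[
\bigl|\mathbb E[z^{-\xi_k}]\bigr|=\frac{|1-z^{-r}|}{r|1-z^{-1}|}\le\frac4{r|z-1|}\le\frac\rho{2|z-1|}.
\]
Therefore $|\mathbb E[z^{-\xi}]|\le2^{-L}\rho/|z-1|$. The integral of $\rho/|z-1|^2$ is at most $2\pi$ over the arc of $\partial\Dr$. Over the arc of the unit circle it is at most $\pi^2/2$, since there $|e^{i\theta}-1|\ge2|\theta|/\pi$ and $\rho\le|\theta|\le\pi$. The sum is less than $4\pi$, so
\[
\norm{\Phi(1)-\tilde U}\le4M2^{-L}\le4\delta .
\]

Now consider the following circuit on $(\C^T\otimes\cH)\oplus\bigoplus_i(\C^{\tau_i}\otimes\cL_i)$. At step $t=0,\ldots,T-1$, apply $I\otimes O_i$ to the $i$th summand for each $i$ such that $\tau_i$ divides $t$. Then apply $G$ to the subspace $(\ket t\otimes\cH)\oplus\bigoplus_i(\ket{t\bmod\tau_i}\otimes\cL_i)$. A vector written to $\cL_i$ at step $t$ is next read at step $t+\tau_i$, after exactly one application of $O_i$. So when the private summands start at zero, the generating functions of the inputs and outputs of $G$ satisfy \eqref{eq:network} up to order $z^{T-1}$. It follows that the public block of the circuit maps $\ket t\ket\psi$ to $\sum_k\ket{t+\Delta+k}\Phi_k\ket\psi$, with the sum cut off at time $T-1$.

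Start the clock in $\sum_jp_j\ket{2D-1-j}$ and project it onto $\sum_{t=\Delta}^{T-1}\bra t$. The resulting operator is $\sum_jp_j\Sigma_j=\tilde U$. These two clock vectors have norms at most $1/\sqrt D$ and $\sqrt{2D}$. After normalizing them and rotating one more qubit, we have a block encoding of $\tilde U/2$. One round of oblivious amplitude amplification \cite{BCC15} uses this circuit or its inverse three times and block encodes $(3\tilde U-\tilde U\tilde U^\dagger\tilde U)/2=U+O(\delta)$. A unitary whose block is within $\delta'$ of the unitary $U$ implements $U$ with error at most $\sqrt{2\delta'}$, which gives the claim.
\end{proof}

\subsection{Application to programs}\label{sec:programs}

\begin{proposition}\label{prop:program}
Let $U=V_nU_n\cdots V_1U_1V_0$ with $n\ge1$. Suppose that for every $\eta$, each $U_j$ is tracked with slope $K_j\ge1$ by a network with loops of types A and B. Let
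\[
Q:=\sum_jK_j+\kappa\sqrt d\log(1/\epsilon).
\]
Then $U$ can be implemented with error $\epsilon$ using $O(Q)$ queries to $\PA$, $O(Q/(s\sqrt d))$ queries to $\PB$, and $O(n)$ controlled uses of $\SEL:=\sum_j\proj j\otimes V_j$ and its inverse. If there are no loops of type B, then $\PB$ is not queried outside $\SEL$.
\end{proposition}

\begin{proof}
Let $K:=\sum_jK_j$, let $\delta$ be a small constant times $\epsilon^2$, and take $\eta:=\min\{\rho,\delta/6K\}$. By Lemma~\ref{lem:product}, the product $\Phi$ satisfies $\norm{\Phi(1)-U}\le\delta$ and is bounded by $M:=e^{6K\rho}$ on $\Dr$. The parameter $D$ of Lemma~\ref{lem:clock} is therefore
\[
D=O\bigl(\rho^{-1}(K\rho+\log(1/\epsilon))\bigr)=O(Q).
\]
Realize each $V_j$ as a loop $z^\tau V_j$ with $\tau:=\lceil D/(n+1)\rceil$. These delays are scalars, so the transfer function of the whole program is $z^\Delta\Phi(z)$ with $\Delta=(n+1)\tau$. Since $n\le K$, we have $T=\Delta+2D=O(Q)$. By Lemma~\ref{lem:clock}, the loops of type A are applied $O(Q)$ times and those of type B are applied $O(Q/\tau_B)$ times. The direct sum of the $V_j$ is $\SEL$, and it is applied $O(T/\tau)=O(n)$ times.
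\end{proof}

Note that the number of uses of $\SEL$ does not depend on $\epsilon$. If each $V_j$ makes $O(1)$ queries to some oracle, then so does $\SEL$: we apply the known gates controlled on $j$, and share each query among all values of $j$.

\section{Networks for functions of a sparse matrix}\label{sec:functions}

We now construct networks for three functions of a Hermitian operator built from the input. In this section we assume that $K\rho$ is below a sufficiently small absolute constant for every slope $K$ that appears. We will nest the constructions only to constant depth, and all slopes will be $O(\kappa\sqrt d)$ with constants independent of $c$. Thus a single choice of $c$ meets all of these assumptions.

\subsection{Presenting a Hermitian operator}

We use the Cayley transform and its inverse,
\[
\cC(Y):=(I+iY)(I-iY)^{-1},\qquad\cY(X):=-i(X-I)(X+I)^{-1}=2i(X+I)^{-1}-iI .
\]
For scalars $z\in\Dr$ we have $|\cY(z)|\le|z-1|$.

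\begin{definition}
A Hermitian operator $H$ on $\cK$ is \emph{presentable with slope $K$} if there are a weight $0<w\le K$, a known isometry $J\colon\cK\to\cL$, and two direct sums of loops $X^\pm(z)$ on $\cL$ such that $wJ^\dagger\cY(X^\pm(z))J$ tracks $\pm H$ with slope $K$.
\end{definition}

\begin{lemma}\label{lem:closure}
Let $H$ and $H'$ be presentable with slopes $K$ and $K'$.
\begin{enumerate}
\item[(a)] For real $a\ne0$, the operator $aH$ is presentable with slope $|a|K$, and $H+H'$ is presentable with slope $K+K'$.
\item[(b)] If $S$ is a known Hermitian operator with eigenvalues in $\{0,\pm1\}$, then $H\otimes S$ is presentable with slope $K$.
\item[(c)] If $Y$ is Hermitian, $\norm Y\le1$, and there are loops tracking $\cC(\pm Y)$ with slope $K\ge1$, then $Y$ is presentable with slope $2K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $aH$, multiply $w$ by $|a|$, and exchange $X^+$ and $X^-$ if $a<0$. For $H+H'$, use the weight $w+w'$, the isometry $\psi\mapsto(\sqrt wJ\psi\oplus\sqrt{w'}J'\psi)/\sqrt{w+w'}$, and the direct sums of the loops.

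For (b), use $w$ and $J\otimes I$. On the $+1$, $-1$, and $0$ eigenspaces of $S$, use the loops $X^\pm$, $X^\mp$, and $zI$, respectively. The error on the last eigenspace is $w|\cY(z)|\le K\zeta$.

For (c), take $w=1$ and $J=I$. The operator $(\cC(Y)+I)^{-1}=(I-iY)/2$ has norm at most $1/\sqrt2$. So if $\norm{X-\cC(Y)}\le\delta\le1/2$, a Neumann series gives $\norm{\cY(X)-Y}\le\delta/(1-\delta/\sqrt2)\le2\delta$. The same holds for $-Y$.
\end{proof}

Part (c) has two immediate uses. A known Hermitian operator of norm at most $1$ is presentable with slope $O(1)$. Also, a reflection $R$ satisfies $\cC(\pm R)=\pm iR$. So if a network $F$ tracks $R$ with slope $K\ge1$, then the loops $\pm izF(z)$ present $R$ with slope $O(K)$.

The sparsity enters only through the following lemma, whose construction is that of \cite{BRSL26,Low26}.

\begin{lemma}\label{lem:sparse}
The matrix $A$ is presentable with slope $4\sqrt d$, using loops of type A.
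\end{lemma}

\begin{proof}
Define
\[
E:=\sum_{j,k}A_{kj}\ket{k,j}\bra{j,k},\qquad Y:=\sqrt d\,O_\nu^\dagger EO_\nu,\qquad J\ket j:=\frac1{\sqrt d}\sum_{\ell=1}^d\ket{j,\ell}.
\]
The operator $E$ is Hermitian with norm at most $1$. It is a direct sum of blocks of size at most $2$, each determined by one entry of $A$, so $\cC(\pm Y)$ costs $O(1)$ queries. If $A_{kj}\ne0$, then $k$ is in the list of $j$ and $j$ is in the list of $k$. Hence
\[
\sqrt d\,J^\dagger YJ=A,\qquad J^\dagger Y^2J=\sum_j\Bigl(\sum_k|A_{kj}|^2\Bigr)\proj j\preceq I .
\]
Take $w=\sqrt d$ and $X^\pm(z)=z\,\cC(\pm Y)$. With $u:=\cY(z)$, the addition formula for the tangent gives
\[
\cY(z\,\cC(Y))=(Y+u)(I-uY)^{-1}=Y+u\,(I+Y^2)^{1/2}(I-uY)^{-1}(I+Y^2)^{1/2}.
\]
On $\Dr$ we have $\norm{uY}\le\rho\sqrt d\le1/2$, so $\norm{(I-uY)^{-1}}\le2$. Also $\norm{(I+Y^2)^{1/2}J}^2\le2$. Therefore $\norm{wJ^\dagger\cY(X^+(z))J-A}\le4\sqrt d\,|z-1|$. The other sign is identical.
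\end{proof}

\subsection{Inverses and reflections}

\begin{lemma}\label{lem:junction}
Let $H$ be presentable with slope $K\ge1$, and let $\Pi$ be a known projector with $\norm{(\Pi-iH)^{-1}}\le2$. Then a network whose public space is the range of $\Pi$ tracks $2\Pi(\Pi-iH)^{-1}\Pi-\Pi$ with slope $O(K)$.
\end{lemma}

\begin{proof}
Let $w,J,X:=X^+$ present $H$, and write $H(z):=wJ^\dagger\cY(X(z))J$. Define an isometry $\hat J\colon\cK\to\cK\oplus\cL$ by $\hat Jv:=(v\oplus\sqrt wJv)/\sqrt{1+w}$, and take the junction $G:=2\hat J\hat J^\dagger-I$. Put the loop $zI$ on the range of $I-\Pi$ and the loops $X(z)$ on $\cL$.

Let $|z|<1$. Write the input and output of $G$ as $(\psi+\phi)\oplus\beta$ and $(\psi'+\phi')\oplus\beta'$, where $\psi$ and $\psi'$ are the public parts. Their sum is in the range of $\hat J$, so for some $v\in\cK$,
\[
\psi+\psi'=2\Pi v,\qquad\phi+\phi'=2(I-\Pi)v,\qquad\beta+\beta'=2\sqrt wJv .
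\]
The loop equations give $\beta-\beta'=i\cY(X(z))(\beta+\beta')$ and $\phi-\phi'=i\cY(z)(\phi+\phi')$. Since $\hat J^\dagger G=\hat J^\dagger$, the difference of the input and output is annihilated by $\hat J^\dagger$. Substituting, we find
\[
(\Pi-i\tilde H(z))v=\psi,\qquad\text{where}\quad\tilde H(z):=H(z)+\cY(z)(I-\Pi).
\]
On $\Dr$ we have $\norm{\tilde H(z)-H}\le2K\zeta\le1/4$. So $\Pi-i\tilde H(z)$ is invertible, and its inverse is within $16K\zeta$ of $(\Pi-iH)^{-1}$. Thus $F(z)=2\Pi(\Pi-i\tilde H(z))^{-1}\Pi-\Pi$ on the part of $\Dr$ inside the unit disc. Both sides are rational, so this holds on all of $\Dr$.
\end{proof}

\begin{lemma}\label{lem:functions}
Let $H$ be presentable with slope $K\ge1$. Each of the following unitaries is tracked by a network with slope $O(K)$.
\begin{enumerate}
\item[(a)] The Cayley transform $\cC(H)$.
\item[(b)] The unitary $\exp(-i\arcsin(2H^{-1}))$, if every eigenvalue $h$ of $H$ has $|h|\ge4$.
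\item[(c)] The reflection $2P-I$, if every eigenvalue has $|h|\le1/2$ or $|h|\ge3/2$, where $P$ projects onto the eigenvalues of the first kind.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Lemma~\ref{lem:junction} with $\Pi=I$.

For the other parts, let $\ell:=\lceil\log_2(2/\eta)\rceil\ge2$ and consider a chain with sites $0,\ldots,2\ell-1$. Let $S_0$ exchange the sites $2k$ and $2k+1$ for $0\le k<\ell$. Let $S_1$ exchange $2k-1$ and $2k$ for $1\le k<\ell$, fix the site $2\ell-1$, and annihilate the site $0$. We apply Lemma~\ref{lem:junction} with $\Pi:=I\otimes\proj0$ to an operator $\hat H$ on the system and the chain. In both cases $\hat H$ is presentable with slope $O(K)$ by Lemma~\ref{lem:closure}, independent of $\ell$. It remains to bound $(\Pi-i\hat H)^{-1}$ and to show that
\[
f:=2\bra0(\Pi-i\hat H)^{-1}\ket0-I
\]
is within $\eta$ of the target. We can do this separately for each eigenvalue $h$ of $H$.

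For (b), take $\hat H:=H\otimes I+I\otimes(S_0+S_1)$. The smallest singular value of $\Pi-i\hat H$ is at least $4-2-1=1$. Eliminating the sites one at a time from the far end gives
\[
f=\cC(h-\mu_{2\ell-1}),\qquad\mu_1=\frac1{h+1},\qquad\mu_{j+1}=\frac1{h-\mu_j}.
\]
By induction, $|\mu_j|\le1/3$. Let $\varphi:=\arcsin(2/h)$ and $\mu:=\tan(\varphi/2)$. Then $|\mu|\le1/3$ and $\mu+1/\mu=h$, so $\mu$ is a fixed point of the recurrence and
\[
|\mu_{j+1}-\mu|=|\mu_{j+1}\mu|\,|\mu_j-\mu|\le|\mu_j-\mu|/9 .
\]
Since $\cC$ is $2$-Lipschitz on the real line, $f$ is within $2\cdot9^{-(2\ell-2)}\le\eta$ of $\cC(1/\mu)=-e^{-i\varphi}$. We absorb the sign into the junction.

For (c), take $\hat H:=H\otimes S_0+I\otimes S_1$. On the eigenspace of $h$,
\[
\Pi-i\hat H=-i\bigl(hS_0+(S_1+i\proj0)\bigr).
\]
Both $S_0$ and $S_1+i\proj0$ are unitary, so the smallest singular value is at least $\bigl||h|-1\bigr|\ge1/2$. Now solve $(hS_0+S_1+i\proj0)v=\ket0$. The rows other than row $0$ say that in the order
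\[
0,\ 2,\ \ldots,\ 2\ell-2,\ 2\ell-1,\ 2\ell-3,\ \ldots,\ 1,
\]
each coordinate of $v$ is $-h$ times the previous one. Thus $v_1=(-h)^{2\ell-1}v_0$. Row $0$ says $hv_1+iv_0=1$, so $v_0=1/(i-h^{2\ell})$ and
\[
f=2iv_0-1=\frac{1-ih^{2\ell}}{1+ih^{2\ell}}.
\]
This is within $2(2/3)^{2\ell}\le\eta$ of $+1$ when $|h|\le1/2$, and of $-1$ when $|h|\ge3/2$.
\end{proof}

\section{Networks for the ideal solver}\label{sec:gates}

In this section we prove Theorem~\ref{thm:main}, using the following lemma. We write $\sigma_x,\sigma_y,\sigma_z$ for the Pauli matrices and $X_{ab}:=\ket a\bra b+\ket b\bra a$ for $a,b\in\{1,2,3\}$.

\begin{lemma}\label{lem:gates}
The gate $\Ui$ is tracked with slope $O(\kappa\sqrt d)$ by a network with loops of type A. A unitary that restricts to $\Us$ on a known invariant subspace is tracked with slope $O(\kappa\sqrt d)$ by a network with loops of types A and B.
\end{lemma}

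The first claim is immediate from Section~\ref{sec:functions}. The operator $H:=4\kappa\,\sigma_y\otimes A$ is presentable with slope $O(\kappa\sqrt d)$, its eigenvalues have magnitude at least $4$, and $2H^{-1}=\sigma_y\otimes B$. Lemma~\ref{lem:functions}(b) therefore gives a network for $I\otimes\sqrt{I-B^2}-i\sigma_y\otimes B$. Multiplying on the left by $\sigma_x\otimes I$ gives $\Ui$.

The gate $\Us$ is harder because the normalization of $\ket x$ is unknown and may vary by a factor of $\kappa$. We reach it in steps, each of which changes the normalization by a bounded factor.

\subsection{A path to the solution}

On $\C^2\otimes\C^N$, let $\ket{\bar0}:=\ket0\ket0$ and $\ket{\bar b}:=\ket0\ket b$. For $t\in[0,1]$, define
\[
A_t:=\sigma_z\otimes A+t\,\sigma_x\otimes I,\qquad y_t:=A_t^{-1}\ket{\bar b},\qquad g_t:=\max\{t,1/\kappa\}.
\]
Then $A_t^2=I\otimes(A^2+t^2)\succeq(t^2+\kappa^{-2})I$, and $y_0=\ket0A^{-1}\ket b$. On $\cK:=\C^3\otimes\C^2\otimes\C^N$, define
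\begin{align*}
Y_b&:=\ket2\bra3\otimes\ket{\bar b}\bra{\bar0}+\ket3\bra2\otimes\ket{\bar0}\bra{\bar b},\\
H_t&:=X_{12}\otimes A_t-Y_b/s+\proj3\otimes(I-\proj{\bar0}),\\
w_t&:=\ket1y_t+s\ket3\ket{\bar0}.
\end{align*}

\begin{lemma}\label{lem:kernel}
The reflection $2w_tw_t^\dagger/\norm{w_t}^2-I$ is tracked by a network with slope $O(\sqrt d/g_t)$.
\end{lemma}

\begin{proof}
The operator $H_t$ is the identity on the vectors $\ket3\ket\psi$ with $\ket\psi$ orthogonal to $\ket{\bar0}$. On their orthogonal complement, it is the Hermitian dilation of the matrix $M_t:=(A_t,\ -\ket{\bar b}/s)$, which has one more column than it has rows. Since $M_tM_t^\dagger\succeq A_t^2\succeq g_t^2I$, the kernel of $H_t$ is one-dimensional and all other eigenvalues have magnitude at least $g_t$. The vector $w_t$ lies in the kernel.

The operator $Y_b$ is the known operator $X_{23}\otimes\proj{\bar0}$, conjugated by the unitary that applies $\PB$ when the first register is $\ket2$. So $z^{\tau_B}\cC(\pm Y_b)$ are loops of type B. We have $\tau_B\le2\kappa\sqrt d$, and by Lemma~\ref{lem:closure}, $Y_b/s$ is presentable with slope $O(\tau_B/s)=O(\sqrt d)$. The remaining terms of $H_t$ are $X_{12}\otimes\sigma_z\otimes A$ and known operators of norm at most $1$. By Lemmas~\ref{lem:closure} and~\ref{lem:sparse}, $H_t$ is presentable with slope $O(\sqrt d)$. Now apply Lemma~\ref{lem:functions}(c) to $2H_t/g_t$.
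\end{proof}

Let $n:=\lceil\log_2\kappa\rceil+1$. Set $t_j:=2^{1-j}$ for $1\le j\le n$, so that $t_n\le1/\kappa$, and set $t_{n+1}:=0$. Define the unit vectors
\[
u_0:=\ket3\ket{\bar0},\qquad u_j:=\frac{w_{t_j}}{\norm{w_{t_j}}}\quad(1\le j\le n+1),\qquad u_{n+2}:=\ket1\ket0\ket x .
\]
Let $P_j:=u_ju_j^\dagger$ for $0\le j\le n+1$, and let $P_{n+2}:=\proj1\otimes I$. Note that $P_0$ and $P_{n+2}$ are known.

\begin{lemma}\label{lem:overlap}
For $1\le j\le n+2$, we have $P_ju_{j-1}=\omega_ju_j$ for a real number $\omega_j\ge1/\sqrt2$.
\end{lemma}

\begin{proof}
We have $\omega_1=s/\sqrt{s^2+\norm{y_1}^2}$ with $\norm{y_1}\le1\le s$. Similarly, $\omega_{n+2}=\norm{y_0}/\sqrt{s^2+\norm{y_0}^2}$ with $\norm{y_0}\ge s$.

For the other steps, let $t:=t_{j-1}$ and $t':=t_j$. Since $y_t=\ket0A(A^2+t^2)^{-1}\ket b+\ket1t(A^2+t^2)^{-1}\ket b$, the inner product
\[
w_{t'}^\dagger w_t=s^2+\bra b(A^2+tt')(A^2+t^2)^{-1}(A^2+t'^2)^{-1}\ket b
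\]
is real and positive. Moreover, $y_{t'}-y_t=(t-t')A_t^{-1}(\sigma_x\otimes I)y_{t'}$, so
\[
\norm{w_{t'}-w_t}\le\frac{t-t'}{\sqrt{t^2+\kappa^{-2}}}\norm{w_{t'}}\le\frac{\norm{w_{t'}}}{\sqrt2},
\]
where we used that either $t'=t/2$ or $t\le1/\kappa$. The distance from $w_{t'}$ to the line through $w_t$ is $\norm{w_{t'}}\sqrt{1-\omega_j^2}$, and it is at most $\norm{w_{t'}-w_t}$. Hence $\omega_j\ge1/\sqrt2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gates}]
It remains to treat $\Us$. By Lemma~\ref{lem:overlap}, the vector $u_{j-1}+u_j$ is an eigenvector of $P_{j-1}+P_j$ with eigenvalue $1+\omega_j$. Since $P_{j-1}$ has rank one and $\norm{P_j}\le1$, every other eigenvalue is at most $1$. Therefore
\[
\tfrac32(2I-P_{j-1}-P_j)=\tfrac32I-\tfrac34(2P_{j-1}-I)-\tfrac34(2P_j-I)
\]
has one eigenvalue $\frac32(1-\omega_j)\in[0,1/2]$, and its other eigenvalues are at least $3/2$. By Lemmas~\ref{lem:closure} and~\ref{lem:kernel}, this operator is presentable with slope $O(2^j\sqrt d)$. Lemma~\ref{lem:functions}(c) then gives a network with slope $O(2^j\sqrt d)$ for the reflection $R_j$ about $u_{j-1}+u_j$. Because $u_j^\dagger u_{j-1}=\omega_j$ is real, $R_ju_{j-1}=u_j$ exactly.

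The product $R:=R_{n+2}\cdots R_1$ maps $u_0$ to $u_{n+2}$, and $R^\dagger$ is the same product in reverse order. The slopes sum to $O(2^n\sqrt d)=O(\kappa\sqrt d)$. Let $\hat R:=\proj0\otimes I+\proj1\otimes R$ on $\C^2\otimes\cK$, and let $\ket-:=(\ket0-\ket1)/\sqrt2$. By Lemma~\ref{lem:product}, a network with slope $O(\kappa\sqrt d)$ tracks
\[
\hat R\,\bigl(I-2\proj-\otimes P_0\bigr)\hat R^\dagger=I-\bigl(\ket0u_0-\ket1u_{n+2}\bigr)\bigl(\ket0u_0-\ket1u_{n+2}\bigr)^\dagger .
\]
Embed $\C^2\otimes\C^N$ in $\C^2\otimes\cK$ by $\ket0\ket\psi\mapsto\ket0\ket3\ket0\ket\psi$ and $\ket1\ket\psi\mapsto\ket1\ket1\ket0\ket\psi$. The reflection above preserves this subspace and acts on it as $\Us$.
\end{proof}

\subsection{Query complexity}

\begin{proof}[Proof of Theorem~\ref{thm:main} (query complexity)]
Absorb the embedding from Lemma~\ref{lem:gates} and its ancillas into the $V_j$. A controlled gate is tracked by the direct sum of its network with the identity. Thus every call has slope $O(\kappa\sqrt d)$, and Proposition~\ref{prop:program} applies with $n=m$ and $Q=O(\kappa\sqrt d\,(m+\log(1/\epsilon)))$. This gives the bounds for $\PA$ and $\PB$. Any further oracle is queried $O(1)$ times in each of the $O(m)$ uses of $\SEL$.
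\end{proof}

\subsection{Gate complexity}\label{sec:gatecount}

Applied to the whole program, Proposition~\ref{prop:program} would execute each $V_j$ a total of $O(m)$ times. We avoid this by working in blocks.

\begin{proof}[Proof of Theorem~\ref{thm:main} (gate complexity)]
Split the program into blocks of $L:=\lceil\log_2(m/\epsilon)\rceil$ calls, with the last block possibly shorter, and implement each block with error $\epsilon/m$. Each block has $Q=O(\kappa\sqrt d\,L)$, and
\[
L\lceil m/L\rceil\le m+L=O(m+\log(1/\epsilon)),
\]
so the query bounds are unchanged. A block uses its own $\SEL$ $O(L)$ times, and each use applies every $V_j$ of the block once, controlled on $j$.

For the other gates, encode the direct sum in Lemma~\ref{lem:clock} by the program's registers, a second matrix index, and a label. The label holds the clock or buffer position, the position in the program, the stage on the path, at most two chain positions, and $O(1)$ further bits. Since $1/\eta$ is polynomial in $m\kappa d/\epsilon$, the label has $O(\log(m\kappa d/\epsilon))$ bits.

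The junction is a product of a constant number of layers, one or two for each level of nesting. Controlled on the label, each layer shifts a position, applies one of the known reflections or Pauli gates above, or applies $2\hat J\hat J^\dagger-I$. The isometry $\hat J$ prepares a superposition of $O(1)$ terms with weights determined by the label, followed where needed by a uniform superposition of $d$ list positions. The known loop unitaries, the eigenspaces used in Lemma~\ref{lem:closure}(b), and the unitaries $\cC(\pm Y_b)$ involve only blocks of constant size and tests for $\ket{\bar0}$, apart from queries. The unitaries in Lemma~\ref{lem:sparse} need two-level rotations computed from one matrix entry. Each of these operations can be performed to inverse polynomial error in $m\kappa d/\epsilon$ with a number of gates polynomial in the register lengths and $\log(m\kappa d/\epsilon)$. Finally, the clock states have dimension $O(Q)$, so they can be prepared with $O(Q)$ gates \cite{SBM06}.
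\end{proof}

\section{Improved dependence on the right-hand side oracle}\label{sec:b}

We now prove Theorem~\ref{thm:batch}. The idea is to write a program whose ideal gates depend only on $A$. All queries to $\PB$ then occur in $\SEL$, and their number does not depend on $\epsilon$. Such a separation is also the aim of the single-system algorithms in \cite{LS24,GJL26,Low26}. We use a walk with a reflection about the initial state, as in the abstract search algorithm of \cite{AKR05}, followed by one inversion gate.

\subsection{Algorithm}

On $\C^3\otimes\C^N$, define
\[
H:=X_{12}\otimes A-X_{23}\otimes I/\kappa,\qquad Z:=\cC(sH),\qquad\ket e:=\ket1\ket b,\qquad W:=(I-2\proj e)Z .
\]
Also define a map from this space to $\C^N$ by
\[
\cE:=\bra1\otimes A^{-1}/\kappa+\bra3\otimes I .
\]
We can apply $\cE/\sqrt5$ by postselection. Apply $\Ui$ to a fresh qubit and the system, controlled on the first register being $\ket1$. Then project that qubit onto $\bra0$ and the first register onto $(2\bra1+\bra3)/\sqrt5$.

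Let $\delta:=s/2\kappa\le1/2$ and $k_0:=\lceil8/\delta\rceil$. An \emph{attempt} consists of the following steps:
\begin{enumerate}
\item Choose $k\in\{0,\ldots,k_0-1\}$ uniformly at random.
\item Prepare $W^k\ket e$.
\item Apply $\cE/\sqrt5$, and record in a flag whether the postselection succeeded.
\end{enumerate}

\subsection{Correctness}

\begin{lemma}\label{lem:attempt}
If $s\le\norm{A^{-1}\ket b}\le2s$, then an attempt succeeds with probability at least $p:=2^{-15}$. On success, its output is exactly $\ket x$ up to a phase.
\end{lemma}

\begin{proof}
Direct multiplication gives $\cE H=0$, so $\cE Z=\cE$. Hence $\cE W\psi=\cE\psi-2\bra eZ\psi\,\cE\ket e$ for every $\psi$. By induction, $\cE W^k\ket e$ is a multiple of $\cE\ket e=A^{-1}\ket b/\kappa$. This proves the second claim.

Let $r:=1-\delta$ and $\psi:=\sum_{k\ge0}\delta r^kW^k\ket e$, so that $(I-rW)\psi=\delta\ket e$. Rearranging,
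\[
(I-rZ)\psi=\gamma\ket e,\qquad\gamma:=\delta-2r\bra eZ\psi .
\]
Substituting $\psi=\gamma(I-rZ)^{-1}\ket e$ into the definition of $\gamma$ gives $\gamma\mu=\delta$, where
\[
\mu:=\bra e(I+rZ)(I-rZ)^{-1}\ket e .
\]
Since $\cE(I-rZ)^{-1}=\cE/\delta$, we obtain $\cE\psi=\cE\ket e/\mu$.

To bound $\mu$, fix an eigenvalue $\lambda$ of $A$. The corresponding $3\times3$ block of $H$ has eigenvalues $0$ and $\pm\sqrt{\lambda^2+\kappa^{-2}}$. The vector $\ket1$ has weight $\kappa^{-2}/(\lambda^2+\kappa^{-2})\le(\kappa\lambda)^{-2}$ on the kernel, where $(1+rZ)/(1-rZ)\le2/\delta$. It has equal weights on the other two eigenvectors, so their imaginary contributions to $\mu$ cancel. For an eigenvalue $h\ne0$ of $sH$, we have $|1-r\,\cC(h)|^2\ge r|1-\cC(h)|^2=4rh^2/(1+h^2)$. As $r\ge1/2$ and $|h|\ge s|\lambda|$, the real part of $(1+rZ)/(1-rZ)$ on this eigenvector is
\[
\frac{1-r^2}{|1-r\,\cC(h)|^2}\le\delta\Bigl(1+\frac1{s^2\lambda^2}\Bigr).
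\]
Averaging over the spectral decomposition of $\ket b$,
\[
0<\mu\le\frac{2\norm{A^{-1}\ket b}^2}{\delta\kappa^2}+\delta\Bigl(1+\frac{\norm{A^{-1}\ket b}^2}{s^2}\Bigr)\le\frac{8s^2}{\delta\kappa^2}+5\delta\le\frac{19s}\kappa .
\]
Since $\norm{\cE\ket e}\ge s/\kappa$, we have $\norm{\cE\psi}\ge1/19$. By convexity, $\sum_k\delta r^k\norm{\cE W^k\ket e}^2\ge1/361$. Because $\norm\cE^2\le2$, the terms with $k\ge k_0$ contribute at most $2e^{-8}<1/722$. Finally, $\delta k_0\le9$, so the success probability is
\[
\frac1{5k_0}\sum_{k<k_0}\norm{\cE W^k\ket e}^2\ge\frac1{5\cdot9\cdot722}>2^{-15}.\qedhere
\]
\end{proof}

\subsection{Complexity}

\begin{proof}[Proof of Theorem~\ref{thm:batch}]
Run $4m/p$ attempts on fresh registers, with the values of $k$ chosen independently in advance. A counter holds the index of the current system, and it is incremented modulo $m$, coherently, after each successful attempt. At the end, measure the flags. If at least $m$ attempts succeeded, output the states from the first $m$ of them.

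With ideal gates, each attempt succeeds with probability at least $p$ whatever happened before. The expected number of attempts needed for $m$ successes is at most $m/p$, so by Markov's inequality the algorithm succeeds with probability at least $3/4$. Its output is then exactly $\ket{x_1}\otimes\cdots\otimes\ket{x_m}$. It therefore suffices to implement the program with error a small constant times $\epsilon$, since conditioning on success increases the trace distance by only a constant factor.

The program contains $O(m\kappa/s)$ gates $Z$. Each has slope $O(s\sqrt d)$, by Lemmas~\ref{lem:closure}, \ref{lem:sparse}, and~\ref{lem:functions}(a). It also contains $O(m)$ gates $\Ui$, each with slope $O(\kappa\sqrt d)$. The total slope is $O(m\kappa\sqrt d)$, and there are no loops of type B. Each intermediate unitary makes $O(1)$ queries to $\PB$. Proposition~\ref{prop:program} now gives $O(\kappa\sqrt d\,(m+\log(1/\epsilon)))$ queries to $\PA$ and $O(m\kappa/s)$ queries to $\PB$.

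For gate efficiency, use blocks of $\Theta(\log(m/\epsilon))$ attempts as in Section~\ref{sec:gatecount}, which does not change either bound. Within a block, $\SEL$ applies the reflection about $\ket e$, performs the constant-size operations at the start or end of an attempt, updates the counter, or swaps the working register with one of $O(\log(m/\epsilon))$ others. All of these take polynomially many gates in the register lengths and $\log(m\kappa/\epsilon)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We now prove Theorem~\ref{thm:lower} and Corollary~\ref{cor:exp}. Measuring $m$ copies of a state may reveal only a constant fraction of the answers hidden in it. We therefore use a form of the adversary bound \cite{Amb02} and its direct sum property \cite{ACLT10} that only requires an advantage on each answer separately.

Place the input in a register in the uniform superposition $\ket{\mathrm{unif}}$, and regard an oracle as a unitary $O$ controlled by this register. The \emph{bias} of a guess is the probability that it is right minus the probability that it is wrong.

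\begin{lemma}\label{lem:adversary}
Let $f_1,\ldots,f_m$ be $\pm1$-valued functions of the input. Let $\Gamma_i$ be a Hermitian operator on the input register that anticommutes with $\mathrm{diag}(f_i)$ and satisfies $\norm{\Gamma_i}=\lambda$ and $\Gamma_i\ket{\mathrm{unif}}=\lambda\ket{\mathrm{unif}}$. Let $\Gamma:=\sum_i\Gamma_i$. If $O$ is the only oracle that depends on the input, then an algorithm that guesses each $f_i$ with bias at least $\beta$ makes at least $\beta^2m\lambda/(2\norm{[\Gamma,O]})$ queries to $O$.
\end{lemma}

\begin{proof}
The expectation $\langle\Gamma\rangle$ starts at $m\lambda$. It is unchanged by known gates and changes by at most $\norm{[\Gamma,O]}$ in each query. Let $Z_i$ be the product of $\mathrm{diag}(f_i)$ with the $\pm1$-valued observable holding the $i$th guess. It anticommutes with $\Gamma_i$, so $(a\Gamma_i/\lambda+a'Z_i)^2\preceq I$ for all real $a,a'$ with $a^2+a'^2=1$. Hence $\langle\Gamma_i\rangle^2/\lambda^2+\langle Z_i\rangle^2\le1$. At the end $\langle Z_i\rangle\ge\beta$, so $\langle\Gamma\rangle\le m\lambda(1-\beta^2/2)$.
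\end{proof}

In both constructions below, for each $i$, measuring one copy of $\ket x$ reveals $f_i$ with probability at least $1/5m$ and never gives a wrong value. Guessing randomly when no copy reveals $f_i$, we obtain bias at least $1-e^{-1/5}>1/6$ from $m$ exact copies. An algorithm for the Batch QLSP with $\epsilon\le1/24$ therefore gives bias at least $\frac12(\frac16-2\epsilon)\ge\frac1{24}$ for each $i$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
The bound $\Omega(\kappa\sqrt d\log(1/\epsilon))$ follows from Theorem~\ref{thm:known} by discarding all but one copy. We prove $\Omega(m\kappa\sqrt d)$ using $m$ parities of search problems, each embedded in a history state as in \cite{HHL09,BHK26}.

Let $n:=\lfloor\kappa/8\rfloor$, $d':=\lfloor(d-1)/2\rfloor$, and $q:=1-1/4n$. For each $i\in\{1,\ldots,m\}$ and $0\le r<n$, the input contains a position $p_{ir}\in\{1,\ldots,d'\}$ and a bit $c_{ir}$. Let $f_i:=(-1)^{\sum_rc_{ir}}$. Take basis vectors $\ket{r,a}$ for $0\le r<3n$ and $\ket{r,p,a}$ for $0\le r<n$, where $a$ is a bit and $p$ is a position. Define a partial isometry $U_i$ by
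\begin{align*}
U_i\ket{r,a}&=\ket{r,p_{ir},a\oplus c_{ir}},\qquad U_i\ket{r,p_{ir},a}=\ket{r+1,a}&&(0\le r<n),\\
U_i\ket{r,a}&=\ket{r+1,a}&&(n\le r<3n-1),
\end{align*}
with $U_i$ annihilating all other basis vectors. Let $A$ be the Hermitian dilation of $\bigoplus_i(I-qU_i)/2$, and let $\ket b$ be the uniform superposition of the $m$ vectors $\ket{0,0}$. Then $\norm A\le1$ and $\norm{A^{-1}}\le2/(1-q)\le\kappa$. All nonzero entries lie in a known pattern with at most $2d'+1\le d$ positions per row and column, so $O_\nu$ and $\PB$ are known.

In block $i$, the solution is proportional to $\sum_{k<4n}q^kU_i^k\ket{0,0}$, a sum of orthogonal terms whose norm does not depend on $i$ or on the input. The terms with $k\ge2n$ are the vectors $\ket{r,a}$ with $r\ge n$ and $(-1)^a=f_i$. They carry a fraction
\begin{equation}\label{eq:tail}
\theta:=\frac{q^{4n}}{1+q^{4n}}\ge\frac15
\end{equation}
of the weight of the block, since $q^{4n}\ge1/4$. So one copy reveals $f_i$ with probability at least $1/5m$.

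Let $\Gamma_{ir}$ act on $(p_{ir},c_{ir})$ as the $d'\times d'$ all-ones matrix tensored with $\sigma_x$, and let $\Gamma_i:=\sum_r\Gamma_{ir}$. These satisfy the hypotheses of Lemma~\ref{lem:adversary} with $\lambda=nd'$. The value oracle is a direct sum over matrix positions. Each summand depends on at most one pair $(p_{ir},c_{ir})$, and for some $p$ it equals a fixed unitary unless $p_{ir}=p$. Thus it differs from that unitary by an operator of norm at most $2$ supported on the range of the projector $E$ onto $p_{ir}=p$. Only $\Gamma_{ir}$ fails to commute with this difference, and $\norm{\Gamma_{ir}E}=\sqrt{d'}$. Hence $\norm{[\Gamma,O]}\le4\sqrt{d'}$, and the number of queries is $\Omega(mn\sqrt{d'})=\Omega(m\kappa\sqrt d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
The input consists of bits $c_1,\ldots,c_m$, and $f_i:=(-1)^{c_i}$. Let $A$ be the known diagonal matrix with eigenvalue $1$ on a vector $\ket\star$ and eigenvalue $1/\kappa$ on the vectors $\ket{i,0}$ and $\ket{i,1}$. Put $a:=s/\kappa$, and let
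\[
\ket b:=\sqrt{1-a^2}\ket\star+a\ket{g_c},\qquad\ket{g_c}:=\frac1{\sqrt m}\sum_i\ket{i,c_i}.
\]
Then $\norm{A^{-1}\ket b}^2=1-a^2+s^2\in[s^2,2s^2]$, and one copy of $\ket x$ reveals $c_i$ with probability at least $1/2m$.

Identify $\ket\star$ with $\ket0$, and let $\PB$ be the rotation in the plane spanned by $\ket\star$ and $\ket{g_c}$. In terms of the isometry $\mathcal G:=\sum_c\proj c\otimes\ket{g_c}$, the oracle is
\[
O=I+a\bigl(\mathcal G\bra\star-\ket\star\mathcal G^\dagger\bigr)-\bigl(1-\sqrt{1-a^2}\bigr)\bigl(\proj\star+\mathcal G\mathcal G^\dagger\bigr).
\]
Let $\Gamma_i$ be $\sigma_x$ on $c_i$, so $\lambda=1$. We have
\[
(\Gamma\otimes I)\mathcal G-\mathcal G\Gamma=\frac1{\sqrt m}\sum_i\sum_{a'\in\{0,1\}}\bigl[\sigma_x,\proj{a'}\bigr]_i\otimes\ket{i,a'} .
\]
Each of these $2m$ commutators is unitary, so the sum has norm $\sqrt2$. Hence $\norm{[\Gamma,O]}\le2\sqrt2(a+a^2)\le6a$, and Lemma~\ref{lem:adversary} gives $\Omega(m/a)=\Omega(m\kappa/s)$ queries.
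\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
A Hadamard test on $\ket x$ with the block encoding of $\Lambda$ accepts with probability $(1+\bra x\Lambda\ket x)/2$. Amplitude estimation \cite{BHMT02} finds this probability to within $\delta/2$, with success probability at least $8/\pi^2$, using $O(1/\delta)$ calls to $\Us$. Theorem~\ref{thm:main} with a small constant $\epsilon$ gives the upper bound.

For the lower bound, use the instance from Theorem~\ref{thm:lower}(a) with $m:=\lfloor1/6\delta\rfloor$. Let $\Lambda$ be diagonal, equal to $(-1)^a$ on the vectors $\ket{r,a}$ with $r\ge n$ and $0$ elsewhere. Then $\bra x\Lambda\ket x=(\theta/m)\sum_if_i$. By \eqref{eq:tail}, $\delta<\theta/m$, so the estimate determines $\sum_if_i$ and hence $f:=\prod_if_i$. Apply Lemma~\ref{lem:adversary} to the single function $f$ and the operator $\sum_{i,r}\Gamma_{ir}$, whose norm is $mnd'$. This gives $\Omega(mn\sqrt{d'})=\Omega(\kappa\sqrt d/\delta)$ queries.
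\end{proof}

\begin{thebibliography}{CGWZ26}\small

\bibitem[ACLT10]{ACLT10} A. Ambainis, A. M. Childs, F. Le Gall, and S. Tani. The quantum query complexity of certification. \emph{Quantum Inf. Comput.} 10:181--189, 2010.

\bibitem[AKR05]{AKR05} A. Ambainis, J. Kempe, and A. Rivosh. Coins make quantum walks faster. In \emph{Proc. SODA}, 2005.

\bibitem[Amb02]{Amb02} A. Ambainis. Quantum lower bounds by quantum arguments. \emph{J. Comput. Syst. Sci.} 64:750--767, 2002.

\bibitem[Amb12]{Amb12} A. Ambainis. Variable time amplitude amplification and quantum algorithms for linear algebra problems. In \emph{Proc. STACS}, 2012.

\bibitem[BCC+15]{BCC15} D. W. Berry, A. M. Childs, R. Cleve, R. Kothari, and R. D. Somma. Simulating Hamiltonian dynamics with a truncated Taylor series. \emph{Phys. Rev. Lett.} 114:090502, 2015.

\bibitem[BHK26]{BHK26} C. Bravo-Prieto, A. W. Harrow, and R. Kothari. An optimal quantum linear systems algorithm. arXiv:2609.35660, 2026.

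\bibitem[BHMT02]{BHMT02} G. Brassard, P. H{\o}yer, M. Mosca, and A. Tapp. Quantum amplitude amplification and estimation. \emph{Contemp. Math.} 305:53--74, 2002.

\bibitem[BJ25]{BJ25} A. Belovs and S. Jeffery. Space-efficient quantum error reduction without log factors. arXiv:2502.09249, 2025.

\bibitem[BJY24]{BJY24} A. Belovs, S. Jeffery, and D. Yolcu. Taming quantum time complexity. \emph{Quantum} 8:1444, 2024.

\bibitem[BNRW07]{BNRW07} H. Buhrman, I. Newman, H. R\"ohrig, and R. de Wolf. Robust polynomials and quantum algorithms. \emph{Theory Comput. Syst.} 40:379--395, 2007.

\bibitem[BRSL26]{BRSL26} D. W. Berry, A. S. Rawat, S. Simon, and G. H. Low. Root-sparsity scaling for Hamiltonian simulation, differential equations and linear-system solvers. arXiv:2610.02939, 2026.

\bibitem[CAS+22]{CAS22} P. C. S. Costa, D. An, Y. R. Sanders, Y. Su, R. Babbush, and D. W. Berry. Optimal scaling quantum linear-systems solver via discrete adiabatic theorem. \emph{PRX Quantum} 3:040303, 2022.

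\bibitem[CGWZ26]{CGWZ26} B. Chen, M. Gao, X. Wang, and S. Zhou. Time-dependent Hamiltonian simulation with optimal query complexity. arXiv:2608.06094, 2026.

\bibitem[CKS17]{CKS17} A. M. Childs, R. Kothari, and R. D. Somma. Quantum algorithm for systems of linear equations with exponentially improved dependence on precision. \emph{SIAM J. Comput.} 46:1920--1950, 2017.

\bibitem[Dal24]{Dal24} A. M. Dalzell. A shortcut to an optimal quantum linear system solver. arXiv:2406.12086, 2024.

\bibitem[GJL26]{GJL26} M. Gao, Z. Ji, and C. Liu. Simultaneously query-optimal quantum linear-system algorithm. arXiv:2609.33686, 2026.

\bibitem[HHL09]{HHL09} A. W. Harrow, A. Hassidim, and S. Lloyd. Quantum algorithm for linear systems of equations. \emph{Phys. Rev. Lett.} 103:150502, 2009.

\bibitem[Low19]{Low19} G. H. Low. Hamiltonian simulation with nearly optimal dependence on spectral norm. In \emph{Proc. STOC}, 2019.

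\bibitem[Low26]{Low26} G. H. Low. Multivariate quantum signal processing. arXiv:2610.01125, 2026.

\bibitem[LS24]{LS24} G. H. Low and Y. Su. Quantum linear system algorithm with optimal queries to initial state preparation. arXiv:2410.18178, 2024.

\bibitem[LT20]{LT20} L. Lin and Y. Tong. Optimal polynomial based quantum eigenstate filtering with application to solving quantum linear systems. \emph{Quantum} 4:361, 2020.

\bibitem[Pat26]{Pat26} D. Patel. Optimal joint lower bound for sparse quantum linear system solvers. arXiv:2609.22445, 2026.

\bibitem[SBM06]{SBM06} V. V. Shende, S. S. Bullock, and I. L. Markov. Synthesis of quantum-logic circuits. \emph{IEEE Trans. Comput.-Aided Des.} 25:1000--1010, 2006.

\bibitem[SSO19]{SSO19} Y. Suba\c{s}\i, R. D. Somma, and D. Orsucci. Quantum algorithms for systems of linear equations inspired by adiabatic quantum computing. \emph{Phys. Rev. Lett.} 122:060504, 2019.

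\end{thebibliography}

\end{document}
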